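# Counting the Mass Points of the Capacity Achieving Input of the Amplitude Constrained Gaussian Channel with Rolle's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dytso, Yagli, Poor and Shamai showed that the optimal input of the Gaussian channel with amplitude constraint $A$ has $O(A^2)$ mass points. They also showed that the number of mass points agrees, up to a factor of two, with the number of times the optimal output density meets a certain level. This paper proves their theorem in full, with smaller constants, from two short applications of Rolle's theorem. The first gives both sides of the factor-of-two comparison. The second gives finiteness and the quadratic bound together. No complex analysis, total positivity or quoted zero-counting theorem is used. Their results for vector channels and for an added power constraint follow by the same method.

## I. Introduction

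Consider the channel $Y=X+Z$, where $Z\sim\mathcal N(0,1)$ is independent of $X$. Under the amplitude constraint $A$, its capacity is

$$C(A)=\max_{|X|\le A} I(X;Y).$$

Smith [2] proved that the maximizing law $P_{X^\star}$ has finite support, but his argument gives no estimate of its size. The first upper bound is due to Dytso, Yagli, Poor and Shamai [1]. They compare the support size with the number of zeros of $f_{Y^\star}-\kappa_1$, where $f_{Y^\star}$ is the optimal output density and $\kappa_1=e^{-C(A)-h(Z)}$. They then count zeros in the complex plane. We show that the count is easier on the real line.

### A. Prior Work

The problem originates with Shannon [3]. Smith's discreteness theorem was carried to higher dimensions in [4], [5].

The proof in [1] imports three results about zeros:

- Karlin's oscillation theorem for totally positive kernels [6];
- a bound for combinations of Gaussians with distinct variances [7], applied after a perturbation;
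- Tijdeman's lemma on holomorphic functions [8].

Finiteness is proved separately, by analyticity.

Parts of that proof now have shorter versions. Barletta and Dytso [9] avoid [7] by differentiating the output density and quoting the zero bound for exponential polynomials. Fan, Zou, Gao and Wang [10, Sec. 2.1] prove that bound and deduce the needed case of Karlin's theorem by an orthogonality argument. Polyanskiy and Wu [11] count critical points of Gaussian mixtures by a Jensen-type estimate, which can replace Tijdeman's lemma but is still complex analytic. The simplest earlier proof known to us is the combination of these pieces.

A general Gaussian mixture with means in $[-A,A]$ can have on the order of $A^2$ modes [12], but the optimal input is sparser. Superlinear lower bounds on its support size appear in [13], [14], and the recent preprints [10], [15] obtain the exact $A^{4/3}$ asymptotics. These asymptotic results need much longer arguments and, as stated, give no explicit upper bound at a given $A$.

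### B. Contributions and Paper Outline

Let $K$ be the support size and $N$ the number of real zeros of $f_{Y^\star}-\kappa_1$. The proofs compare as follows.

| Step | Shortest earlier route | This paper |
|---|---|---|
| $K\le N$ | Karlin's theorem, or exponential polynomials and orthogonality | Lemma 2 |
| $N\le 2K$ | Differentiation, then exponential polynomials | Lemma 2 again |
| $N=O(A^2)$ | Complex extension of $f'_{Y^\star}$, upper and lower estimates on discs, then Tijdeman or Jensen | Lemma 3 |
| $N<\infty$ | Analyticity | No separate step |

The tools are classical. Lemma 2 is Laguerre's rule of signs with its usual proof [16], [17, Part V]. Lemma 3 rests on Cauchy's remainder formula for interpolation, a familiar way to count zeros of smooth random processes [18].

Our contribution lies in two observations. First, the same rule of signs that gives $K\le N$ gives $N\le 2K$ when applied to the signed measure $\kappa_1\,dx-P_{X^\star}(dx)$. Second, the level $\kappa_1$, which [1] removes by differentiation, is worth keeping. It holds $f_{Y^\star}-\kappa_1$ away from zero in the tails, whereas too many zeros would force this function to be tiny there.

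Section II states the results. Sections III and IV prove the implicit and explicit bounds of the main theorem, and Section V concludes. The appendices treat the two extensions and are not needed for the main theorem.

Beyond calculus and basic probability and information theory, we quote two textbook facts [19]:

- **Gaussian capacity bound.** In dimension $n$, if $\mathbb E\|X\|^2\le p$, then $I(X;X+Z)\le\frac n2\log(1+p/n)\le p/2$.
- **Entropy power inequality.** For independent real $X,Z$ with finite variances and differential entropies, $e^{2h(X+Z)}\ge e^{2h(X)}+e^{2h(Z)}$.

As in [1], the second is used only for the explicit lower bounds.

### C. Notation

Logarithms are natural. We write $h$ for differential entropy and $D$ for relative entropy, and set

$$\gamma(y)=e^{-y^2/2},\qquad \phi=\gamma/\sqrt{2\pi}.$$

The number of distinct zeros of $F$ in a set $\mathcal I$ is $\mathrm N(\mathcal I,F)$. Thus $K=|\mathsf{supp}(P_{X^\star})|$ and $N=\mathrm N(\mathbb R,f_{Y^\star}-\kappa_1)$. Neither is assumed finite.

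An input law $Q$ has output density $f_Q=\phi*Q$ and mutual information $I(Q)=\int i(x;Q)\,Q(dx)$, where

$$i(x;Q)=-\int\phi(y-x)\log f_Q(y)\,dy-h(Z).$$

## II. Main Results

**Theorem 1.** *Let $A\ge1$, $\kappa_1=e^{-C(A)-h(Z)}$ and $R=A+\log^{1/2}\frac1{2\pi\kappa_1^2}$. The optimal input $P_{X^\star}$ is unique, symmetric and discrete. We have $N=\mathrm N([-R,R],f_{Y^\star}-\kappa_1)$ and*

$$\tfrac12N\le K\le N<\infty. \tag{1}$$

*Furthermore,*

$$\sqrt{1+\frac{2A^2}{\pi e}}\le K\le N\le(4e+1)A^2+4eA+e+2. \tag{2}$$

*Remark 1.* Theorem 1 of [1] is this statement with the coefficients in (2) replaced by $9e+6\sqrt e+5$, $\;6e+2\sqrt e$ and $e+1+2\log(4\sqrt e+2)$. Each is larger than ours.

**Theorem 2.** *Let $n\ge2$ and $\boldsymbol Y=\boldsymbol X+\boldsymbol Z$, with independent noise $\boldsymbol Z\sim\mathcal N(\boldsymbol 0,\mathbf I_n)$ and $\|\boldsymbol X\|\le A$. The optimal input is unique and radially symmetric, and*

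$$|\mathsf{supp}(P_{\|\boldsymbol X^\star\|})|\le6A^2+4n+6.$$

**Theorem 3.** *In the scalar channel with $A\ge1$, impose also $\mathbb E X^2\le\mathsf P$, where $\mathsf P>0$. Put*

$$\lambda_{\mathsf P}=\frac{\log(1+\mathsf P)}{2\mathsf P}\,1\{\mathsf P<A^2\},\qquad A_{\mathsf P}=\frac A{1-2\lambda_{\mathsf P}}.$$

*The optimal input is unique and symmetric, and*

$$\sqrt{1+\frac{2\min\{A^2,3\mathsf P\}}{\pi e}}\le|\mathsf{supp}(P_{X^\star})|\le(e+2\lambda_{\mathsf P})(2A_{\mathsf P}+1)^2+A^2+4.$$

*Remark 2.* These imply Theorems 2 and 3 of [1]. The vector bound there exceeds $19A^2+8n+2$. The power constrained bound there exceeds $(1+2\lambda_{\mathsf P})(9eA_{\mathsf P}^2+6eA_{\mathsf P}+e)+5$, which exceeds ours because $A\le A_{\mathsf P}$.

## III. Proof of the Implicit Bounds in Theorem 1

### A. The Equations Satisfied on the Support

The following lemma is Smith's [2]. We include the standard argument.

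**Lemma 1.** *There is exactly one optimal law $P_{X^\star}$, and it is symmetric. It satisfies $i(x;P_{X^\star})\le C(A)$ on $[-A,A]$, with equality on its support.*

*Proof.* Every law $Q$ on $[-A,A]$ satisfies $\phi(|y|+A)\le f_Q(y)\le\phi((|y|-A)_+)$. In particular, $|\log f_Q(y)|=O(1+y^2)$ uniformly in $Q$. By dominated convergence, $I(Q)$ and $i(x;Q)$ are continuous, with the weak topology on $Q$. A maximizer $P$ therefore exists by compactness.

For any two input laws,

$$\int i(x;Q')\,Q(dx)=I(Q)+D(f_Q\|f_{Q'}). \tag{3}$$

Fix $|x|\le A$ and let $P_\epsilon=(1-\epsilon)P+\epsilon\delta_x$. By (3),

$$C(A)\ge I(P_\epsilon)\ge(1-\epsilon)C(A)+\epsilon\, i(x;P_\epsilon).$$

Hence $i(x;P_\epsilon)\le C(A)$, and letting $\epsilon\downarrow0$ gives $i(x;P)\le C(A)$. The continuous function $i(\cdot;P)$ has $P$-average $C(A)$, so equality holds on the support.

If $Q$ is also optimal, (3) with $Q'=P$ gives $D(f_Q\|f_P)=0$. Then $Q=P$, since the Gaussian characteristic function never vanishes. Taking $Q$ to be the reflection of $P$ proves symmetry. ∎

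### B. Comparing the Zeros with the Mass Points

**Lemma 2 (Laguerre's rule of signs).** *Let $\mu$ be a signed measure on $\mathbb R$ such that $L(s)=\int e^{st}\mu(dt)$ converges absolutely for all real $s$. Suppose that $\prod_{j=1}^m(t-c_j)\,\mu(dt)$ is a nonzero positive measure for some reals $c_1,\dots,c_m$, not necessarily distinct. Then $L$ has at most $m$ real zeros.*

*Proof.* We have

$$e^{cs}\big(e^{-cs}L(s)\big)'=\int e^{st}(t-c)\,\mu(dt).$$

By Rolle's theorem, multiplying $\mu$ by $t-c$ therefore lowers the number of zeros of its transform by at most one. After the $m$ multiplications, the transform is strictly positive. ∎

**Theorem 4.** *$K\le N$ and $N\le2K$.*

*Proof.* In each inequality we may assume that the right side is finite. Both parts use the identity $e^{st}\phi(t)=e^{s^2/2}\phi(t-s)$.

For $K\le N$, let $\xi=\log(\kappa_1/f_{Y^\star})$ and take

$$\mu(dt)=\phi(t)\,\xi(t)\,dt,\qquad L(s)=e^{s^2/2}\big(i(s;P_{X^\star})-C(A)\big).$$

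The function $\xi$ is continuous, grows at most quadratically, has $N$ zeros, and is positive for large $t$. Let $c_1,\dots,c_m$ be the zeros at which it changes sign. Then $\xi(t)\prod_j(t-c_j)$ is positive outside a finite set, so $L$ has at most $m\le N$ zeros. By Lemma 1, every support point is one of them.

For $N\le2K$, let $x_1,\dots,x_K$ be the mass points and take

$$\mu(dt)=\phi(t)\big(\kappa_1\,dt-P_{X^\star}(dt)\big),\qquad L(s)=e^{s^2/2}\big(\kappa_1-f_{Y^\star}(s)\big).$$

Multiplication by $\prod_j(t-x_j)^2$ deletes the atoms and leaves a nonzero positive measure. So $L$ has at most $2K$ zeros. ∎

## IV. Proof of the Explicit Bounds in Theorem 1

### A. The Level Sets of a Gaussian Mixture

**Lemma 3.** *Let $F:\mathbb R\to\mathbb R$ be smooth, with $|F^{(k)}|\le\sqrt{k!}$ for every $k\ge0$. If $T>0$ and $|F(\pm T)|\ge\delta>0$, then*

$$\mathrm N([-T,T],F)\le eT^2+2\log(1/\delta).$$

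*Proof.* Take any $k$ distinct zeros $y_1,\dots,y_k\in(-T,T)$ and put $q(y)=\prod_j(y-y_j)$. For $t=\pm T$, the function $F-\frac{F(t)}{q(t)}\,q$ vanishes at the $k+1$ points $y_1,\dots,y_k,t$. By Rolle's theorem its $k$th derivative vanishes at some $\eta$, which means $F(t)=F^{(k)}(\eta)\,q(t)/k!$. Hence

$$\delta^2\le|F(T)F(-T)|\le\frac1{k!}\prod_{j=1}^k(T^2-y_j^2)\le e^{-k}\frac{(eT^2)^k}{k!}\le e^{eT^2-k}.$$

Taking logarithms bounds $k$. ∎

The Gaussian satisfies the derivative hypothesis. Indeed, differentiating $\gamma(y)=\mathbb E\cos(yZ)$ gives

$$|\gamma^{(k)}|\le\mathbb E|Z|^k\le\sqrt{k!}. \tag{4}$$

The last inequality is clear for $k=0,1$. It follows for $k\ge2$ by induction, since $\mathbb E|Z|^k=(k-1)\,\mathbb E|Z|^{k-2}$ and $k-1\le\sqrt{k(k-1)}$.

**Theorem 5.** *Let $g=\gamma*\nu$, where $\nu$ is a positive measure on $[-A,A]$ of mass at most one, and let $r\ge0$. All zeros of $g-\gamma(r)$ lie in $[-A-r,A+r]$, and their number is at most*

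$$e\big(A+\sqrt{r^2+2}\big)^2+r^2+1.$$

*Proof.* For $|y|\ge A$ we have $g(y)\le\gamma(|y|-A)$, which locates the zeros. At $T=A+\sqrt{r^2+2}$ the same inequality gives $g(\pm T)\le\gamma(r)/e$. So $F=g-\gamma(r)$ satisfies

$$|F(\pm T)|\ge(1-e^{-1})\gamma(r)\ge e^{-(r^2+1)/2}.$$

Also $|F|\le1$, and (4) gives $|F^{(k)}|=|\gamma^{(k)}*\nu|\le\sqrt{k!}$ for $k\ge1$. Apply Lemma 3. ∎

### B. Proof of the Upper Bound in (2)

Take $\nu=P_{X^\star}$ and $r^2=1+2C(A)$. Since $h(Z)=\frac12\log(2\pi e)$,

$$g-\gamma(r)=\sqrt{2\pi}\,(f_{Y^\star}-\kappa_1),\qquad A+r=R.$$

By Theorem 5, all zeros of $f_{Y^\star}-\kappa_1$ lie in $[-R,R]$. Since $2C(A)\le A^2$ and $A\ge1$, we have $r^2+2\le A^2+3\le(A+1)^2$. Theorem 5 then gives

$$N\le e(2A+1)^2+A^2+2=(4e+1)A^2+4eA+e+2.$$

In particular $N$ is finite, so Theorem 4 yields (1) and the discreteness of $P_{X^\star}$.

*Remark 3.* Using $2C(A)\le\log(1+A^2)$ instead gives $N\le(e+o(1))A^2$ as $A\to\infty$.

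### C. Proof of the Lower Bound in (2)

This step is Shannon's bound [3], used as in [1]. Mutual information is at most the entropy of a discrete input, so $C(A)\le\log K$. With $U$ uniform on $[-A,A]$, the entropy power inequality gives

$$K^2\ge e^{2C(A)}\ge e^{2h(U+Z)-2h(Z)}\ge1+\frac{4A^2}{2\pi e}.$$

This completes the proof of Theorem 1. ∎

## V. Concluding Remarks

Every zero count in Theorem 1 reduces to Rolle's theorem. The comparison between zeros and mass points needs only the fact that a Gaussian convolution is a Laplace transform times a positive factor. The quadratic bound needs only Gaussian tail decay and the derivative estimate (4).

Theorem 5 holds for every input law. Reaching the true order $A^{4/3}$ takes a much closer use of optimality in [10], [15], and we do not simplify those arguments.

## Appendix A. Proof of Theorem 2

The proof of Lemma 1 applies on the ball, with the $n$-dimensional Gaussian density $\phi_n$ and with orthogonal maps in place of the reflection. So the optimal input is unique and radially symmetric. Let $f$ be its output density and $C_n$ the capacity, and put $\xi=\log(e^{-C_n-h(\boldsymbol Z)}/f)$. The same proof shows that the smooth radial function

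$$L_0(\boldsymbol x)=\int e^{\langle\boldsymbol x,\boldsymbol y\rangle}\xi(\boldsymbol y)\phi_n(\boldsymbol y)\,d\boldsymbol y$$

vanishes on the support.

*Counting the sign changes of $\xi$.* Along the first coordinate axis,

$$(2\pi)^{n/2}f(t,0,\dots,0)=\mathbb E\Big[e^{-\frac12\sum_{j\ge2}(X_j^\star)^2}\,\gamma(t-X_1^\star)\Big].$$

This is a function $g$ of the kind in Theorem 5. On this axis, $\xi$ vanishes exactly where $g=\gamma(r)$, with $r^2=n+2C_n\le n+A^2$. The number of such points is at most

$$2e(2A^2+n+2)+A^2+n+1\le12A^2+8n+12.$$

Since $g$ is even, $\xi$ changes sign at $m\le6A^2+4n+6$ positive radii $c_1,\dots,c_m$. It is positive at large radii.

*A radial rule of signs.* Let $\Delta$ be the Laplacian and put $L_j=(\Delta-c_j^2)L_{j-1}$. Step $j$ multiplies the integrand by $\|\boldsymbol y\|^2-c_j^2$, so $L_m>0$. It remains to show that each step loses at most one vanishing radius.

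Let $u(\boldsymbol x)=\mathbb E\,e^{c_j\langle\boldsymbol x,\boldsymbol U\rangle}$, with $\boldsymbol U$ uniform on the unit sphere. This function is positive and radial, and $\Delta u=c_j^2u$. In terms of the radius $\rho$, we have $\Delta v=\rho^{1-n}(\rho^{n-1}v')'$ for radial $v$. Therefore

$$W=\rho^{n-1}u^2\,(L_{j-1}/u)'\quad\text{satisfies}\quad W'=\rho^{n-1}u\,L_j.$$

If $L_{j-1}$ has $k$ zeros in $[0,\infty)$, Rolle's theorem gives $k-1$ zeros of $W$ in $(0,\infty)$. Since also $W(0)=0$, it then gives $k-1$ positive zeros of $L_j$. Hence $L_0$ vanishes at no more than $m$ radii. ∎

## Appendix B. Proof of Theorem 3

*Optimality conditions.* Let $C(A,p)$ be the capacity under the power limit $p$, which is attained by compactness, and write $C=C(A,\mathsf P)$. As a function of $p$, the capacity is concave, nondecreasing, zero at $0$, and constant for $p\ge A^2$. Its right derivative $\lambda$ at $\mathsf P$ therefore satisfies

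$$0\le\lambda\mathsf P\le C,\qquad\lambda\le\lambda_{\mathsf P}<\tfrac12.$$

By the tangent line inequality, $I(Q)-\lambda\,\mathbb E_QX^2\le C-\lambda\mathsf P$ for every law $Q$ on $[-A,A]$. Any optimal input attains equality. Repeat the proof of Lemma 1 with $i(x;Q)-\lambda x^2$ in place of $i(x;Q)$. It shows that the optimal input is unique and symmetric, and that $i(x;P_{X^\star})-\lambda x^2=C-\lambda\mathsf P$ on its support.

Put

$$\theta=2\lambda,\qquad b=1-\theta+2(C-\lambda\mathsf P),\qquad\ell(y)=e^{-b/2}\gamma(\sqrt\theta\,y),\qquad g=\gamma*P_{X^\star}.$$

Then $0<b\le1-\theta+A^2$. Since $\mathbb E(x+Z)^2=x^2+1$, the support condition says that $\phi*\xi$ vanishes on the support, where $\xi=\log(\ell/g)$.

*Upper bound.* Let $B=A/(1-\theta)\le A_{\mathsf P}$ and $T=2B+1$. For $t\ge T$,

$$(t-A)^2-\theta t^2=(1-\theta)\,t\,(t-2B)+A^2\ge2A+1-\theta+A^2\ge b+2.$$

So $g(y)\le\gamma(|y|-A)\le\ell(y)/e$ for $|y|\ge T$. In particular $\xi>0$ there, and the first half of the proof of Theorem 4 bounds the support size by $\mathrm N([-T,T],F)$, where $F=(g-\ell)/2$.

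By (4), $|F^{(k)}|\le\sqrt{k!}$ for all $k$. Moreover, $|F(\pm T)|\ge\frac12(1-e^{-1})\ell(T)\ge e^{-3/2}\ell(T)$. Lemma 3 gives

$$|\mathsf{supp}(P_{X^\star})|\le(e+\theta)T^2+b+3\le(e+2\lambda_{\mathsf P})(2A_{\mathsf P}+1)^2+A^2+4.$$

*Lower bound.* Repeat Section IV-C with $U$ uniform on $[-a,a]$, where $a^2=\min\{A^2,3\mathsf P\}$. This input meets both constraints. ∎
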